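\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ord}{ord}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[The Binet-Cauchy Theorem in arbitrary format]
{The Binet-Cauchy Theorem for the Hyperdeterminant of multidimensional
Matrices of arbitrary format}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

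\section{Introduction}

The determinant of square matrices is multiplicative. Gelfand, Kapranov
and Zelevinsky \cite[chapter 14]{GKZ} left open what becomes of this rule
for the hyperdeterminant of the convolution $A\ast B$ of two
multidimensional matrices. Dionisi and Ottaviani \cite[theorem 4.2]{DO}
gave the answer when $A$, $B$ and $A\ast B$ all have boundary format: then
$\Det(A\ast B)$ is a product of powers of $\Det A$ and $\Det B$. In this
paper we find the factorization into irreducible polynomials of the
hyperdeterminant of a convolution, for all formats and for any number of
factors (theorem \ref{binet}).

For two factors the result is the following (corollary \ref{two}). Let $A$
and $B$ have formats
\[
(k_1+1)\times\dots\times(k_p+1)\times(n+1),\qquad
(n+1)\times(l_1+1)\times\dots\times(l_q+1),
\]
named so that $k=\sum k_i\le l=\sum l_j$. We only assume that the format of
$A\ast B$ has a hyperdeterminant. If $n<k$, then $\Det(A\ast B)$ vanishes
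identically. If $n>k$, it is irreducible as a polynomial in the entries of
$A$ and $B$. If $n=k$, then
\begin{equation}\label{eq:two}
\Det(A\ast B)=\pm(\Det A)^{\frac{N(B)}{n+1}}\,(\Det B)^{\frac{N(A)}{n+1}}\,
R(A,B),
\end{equation}
where $N$ denotes the degree of the hyperdeterminant. The factor $R$ is $1$
in the case of \cite{DO} and when $A$ is a square matrix. In every other
case it is irreducible, and it is the equation of an explicit dual variety.

An iterated convolution is described by a tree. We attach a discriminant
$R_S$ to each subtree $S$ (definition \ref{def:R}). Theorem \ref{binet}
says which of them divide the hyperdeterminant and with which exponents,
and theorem \ref{defect} says which of these are constant. In particular we
list all the convolutions for which the hyperdeterminant is multiplicative
(corollary \ref{mult}).

The idea of the proof is to look at the partial convolutions evaluated at a
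singular point. Those which do not vanish single out a subtree, and so a
factor. The exponent of this factor is a Chern number of the singular locus
of the convolution, which in general has positive dimension.

As far as we know, the theorem of \cite{DO} is the strongest earlier result
on this problem; see \cite{Ot} for a survey of hyperdeterminants. The
product formulas known for Cayley's first hyperdeterminant, recalled in
\cite{AY}, concern a different polynomial. Factorizations of a similar kind
are known for the discriminant of a composition of polynomials \cite{BJ},
for the hyperdeterminant of a symmetric tensor \cite{Oe} and for iterated
discriminants \cite{DDM}. Three of our tools are adapted from the
literature. The use of the Hessian in proposition \ref{gauss} goes back to
Katz (see \cite[chapter 1]{GKZ}). Lemma \ref{blocks} is the linear algebra
behind the product theorem of Weyman and Zelevinsky \cite{WZ}. Lemma
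\ref{order} is a variant, along a prescribed line, of the multiplicity
formula of Aluffi and Cukierman \cite{AC}; see also \cite{E}.

\section{Notations and preliminaries}

We work over $\CC$ unless otherwise stated. Every index $e$ has a
\emph{weight} $n_e\ge1$, and $U_e=\CC^{n_e+1}$ carries the standard
bilinear form $\langle\, ,\rangle$. A \emph{matrix} with set of indices
$E$, where $|E|\ge2$, is a multilinear form $F$ on $\prod_{e\in E}U_e$, that
is, a section of $L=\OO(1,\dots,1)$ on $X=\prod_{e\in E}\PP(U_e)$. Evaluating
$F$ at $x$ in all the indices except $e$ gives a vector
$\partial_eF(x)\in U_e$. It does not depend on $x_e$, and
$F(x)=\langle\partial_eF(x),x_e\rangle$. A point $x\in X$ is
\emph{singular} for $F$ if $\partial_eF(x)=0$ for all $e$, and $F$ is
\emph{degenerate} if it has a singular point.

We call the format \emph{balanced} if $2n_e\le\sum_{f\in E}n_f$ for all
$e$. It is a \emph{boundary format} with \emph{long index} $e$ if equality
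holds for $e$. We use the following facts from
\cite[chapter 14, section 1]{GKZ}. In a balanced format the degenerate
matrices form an irreducible hypersurface. Its equation $\Det$, taken with
coprime integer coefficients, is unique up to sign. If $N(F)$ is the degree
of $\Det$ in the format of $F$, then $\Det$ is homogeneous of degree
$N(F)/(n_e+1)$ in each of the $n_e+1$ slices in the direction $e$.

\begin{remark}\label{rem:boundary}
Let $F$ have boundary format with long index $e$, and let $\partial_eF$
vanish at a point $y$ of $\prod_{f\ne e}\PP(U_f)$. Then $y$ extends to a
singular point $(x_e,y)$ of $F$. Indeed, it is enough to take $x_e\neq0$
orthogonal to the $n_e$ partial derivatives of $\partial_eF$ at $y$.
\end{remark}

\begin{remark}\label{rem:modp}
In a balanced format, $\Det F=0$ characterizes the degenerate matrices over
every algebraically closed field. In fact the pairs $(F,x)$ with $x$
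singular for $F$ form a vector bundle over $X_\ZZ$. Its image in the space
of matrices over $\ZZ$ is closed and irreducible. Hence it is the closure
of its fibre over $\QQ$, which is $\{\Det=0\}$.
\end{remark}

By a \emph{tree} we mean a finite tree $T$ in which every vertex $v$ has a
set $E(v)$ of at least two weighted indices. Each edge $\{v,w\}$ is an
index belonging to both $E(v)$ and $E(w)$. The other indices belong to one
vertex only and are called \emph{legs}. Let $M_T$ be the vector space of
families $A=(A_v)_{v\in T}$, where $A_v$ is a matrix with indices $E(v)$.
The \emph{convolution} $A_T$ is obtained by multiplying the entries of the
$A_v$ and summing over the indices which are edges. Its indices are the
legs, and we write $X_T$ for the corresponding product of projective
spaces. For two vertices $A_T$ is the convolution $A\ast B$ of \cite{GKZ},
and every iterated convolution has the form $A_T$.

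A nonempty connected set $S$ of vertices is again a tree, called a
\emph{subtree}. The edges of $T$ leaving $S$ are among the legs of $S$. We
write $A|_S=(A_v)_{v\in S}$, and $A_S$ for the convolution of this family.

\begin{defin}
Let $K=\dim X_T$ be the total weight of the legs of $T$. An edge $e$
divides the legs into two sets; let $\mu_e$ be the smaller of their total
weights. We call $e$ \emph{deficient}, \emph{tight} or \emph{loose}
according as $n_e<\mu_e$, $n_e=\mu_e$ or $n_e>\mu_e$. The tree is
\emph{regular} if $A_T$ has balanced format and no edge is deficient. A
subtree is \emph{admissible} if all the edges leaving it are tight.
\end{defin}

A \emph{center} of a regular tree is a vertex $r$ such that the legs beyond
any one edge at $r$ have total weight at most $K/2$. To find one, start
anywhere and keep crossing an edge with weight more than $K/2$ beyond it;
this walk never turns back. We draw $T$ with a chosen center at the top.
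For an edge $e$, let $T_e$ be the subtree below $e$ and $K_e$ the total
weight of the legs below $e$, so that $\mu_e=K_e$. A leg $e$ is regarded as
lying below itself, and $K_e=n_e$.

\begin{lemma}\label{sub}
Let $S$ be an admissible subtree of a regular tree $T$. For a leg $g$ of
$S$ let $\kappa_g$ be the total weight of the legs of $T$ beyond $g$, with
$\kappa_g=n_g$ if $g$ is a leg of $T$. Then $\kappa_g=n_g$ for all $g$ with
at most one exception $g_0$, and if $g_0$ exists then $A_S$ has boundary
format with long index $g_0$. The number $\mu_e$ of an edge of $S$ is the
same in $S$ and in $T$, and $S$ is regular.
\end{lemma}

\begin{proof}
We have $n_g=\min(\kappa_g,K-\kappa_g)$ and $\sum_g\kappa_g=K$. If all
$\kappa_g\le K/2$, then $n_g=\kappa_g$ for all $g$ and the assertions are
clear. Otherwise $\kappa_{g_0}>K/2$ for exactly one $g_0$, and
$n_{g_0}=K-\kappa_{g_0}=\sum_{g\ne g_0}n_g$. In this case $\mu_e$ is, in
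both trees, the weight of the side of $e$ not containing $g_0$.
\end{proof}

\section{Discriminants of trees}

Let $T$ be any tree, $A\in M_T$, and let $x\in X_T$ be represented by
nonzero vectors $x_e$. For $e\in E(v)$ we define the \emph{vector entering
$v$ through $e$} recursively by
\begin{equation}\label{eq:u}
u_{v,e}=x_e\ \text{ if $e$ is a leg},\qquad
u_{v,e}=\partial_eA_w(u_w)\ \text{ if $e=\{v,w\}$},
\end{equation}
where $u_w=(u_{w,f})_{f\in E(w)}$. Thus $u_{v,e}$ is the convolution of the
matrices beyond $e$, evaluated at $x$. Put
$\theta_v=\bigotimes_{e\in E(v)}u_{v,e}$. For every edge $e=\{v,w\}$ and
every leg $i\in E(v)$ we have
\[
A_T(x)=\langle A_v,\theta_v\rangle=\langle u_{v,e},u_{w,e}\rangle,
\qquad \partial_iA_T(x)=\partial_iA_v(u_v).
\]
In particular $\theta_v$ is the gradient of $A_T(x)$ with respect to $A_v$.
We call $v$ \emph{active} at $x$ if $\theta_v\ne0$, and we put
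\[
\II_T=\{(A,x)\mid x\text{ is singular for $A_T$ and all vertices are
active at $x$}\}.
\]

\begin{defin}\label{def:R}
Let $\nabla_T\subset M_T$ be the closure of the projection of $\II_T$. It
is defined over $\QQ$, and it is irreducible by the next proposition. If it
is a hypersurface, the \emph{discriminant} $R_T$ is its irreducible
equation with coprime integer coefficients. Otherwise $R_T=1$.
\end{defin}

For a single vertex of balanced format $R_T=\Det$. For a subtree $S$ we
also regard $R_S$ as a polynomial on $M_T$, and we use the same symbol for
$\nabla_S$ and for its preimage in $M_T$.

\begin{prop}\label{incidence}
Over any algebraically closed field, $\II_T$ is irreducible, and the $K+1$
local equations which say that $x$ is singular have independent
differentials along $\II_T$. So $\II_T$ is smooth of dimension
$\dim M_T-1$.
\end{prop}

\begin{proof}
Let $P$ be the variety of families $p=(p_{v,e})$ of nonzero vectors
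$p_{v,e}\in U_e$, $e\in E(v)$, with $\langle p_{v,e},p_{w,e}\rangle=0$ for
each edge $e=\{v,w\}$. It is smooth and irreducible. Let $C$ be the set of
triples $(A,p,\lambda)$, with one scalar $\lambda_e$ for each edge, such
that for all $v$ and $e\in E(v)$
\begin{equation}\label{eq:C}
\partial_eA_v(p_v)=0\ \text{ if $e$ is a leg},\qquad
\partial_eA_v(p_v)=\lambda_e\,p_{w,e}\ \text{ if $e=\{v,w\}$}.
\end{equation}
The right hand sides are orthogonal to $p_{v,e}$. So, for any $p$ and
$\lambda$, these equations prescribe the value $0$ and the first
derivatives of $A_v$ at $p_v$. Hence they can be solved for every
$\lambda$, and $C$ is a vector bundle over $P$.

If all $\lambda_e\ne0$ and $x$ is given by the $p_{v,e}$ on the legs, then
by (\ref{eq:u}) and induction each $u_{v,e}$ is a nonzero multiple of
$p_{v,e}$, so $(A,x)\in\II_T$. Every point of $\II_T$ is obtained in this
way, with $p=u$ and $\lambda_e=1$. Thus $\II_T$ is nonempty and
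irreducible.

In affine coordinates on $X_T$ the equations are $A_T(x)=0$ and its $K$
partial derivatives. Suppose that a linear combination of them has zero
differential with respect to $A$. This means that there are a scalar $c$
and a tangent vector $\dot x$ with $c\,\theta_v+\dot\theta_v=0$ for all
$v$, where the dot is the derivative along $\dot x$. Let $i\in E(v)$ be a
leg, and project the tensor factor $U_i$ onto its quotient by $x_i$. Since
all $u_{v,e}\neq0$, we get $\dot x_i=0$. So $\dot x=0$, and then $c=0$.
\end{proof}

\begin{remark}\label{rem:dual}
Equations (\ref{eq:C}) are the Lagrange conditions for $p$ to be a critical
point of $\sum_vA_v(p_v)$ on $P$. As $C$ is irreducible, $\nabla_T$ is
therefore the dual variety of the closure of the cone
$\{(\bigotimes_ep_{v,e})_{v\in T}\mid p\in P\}$. For two vertices this cone
consists of the pairs of nonzero tensors
\[
(x_1\otimes\dots\otimes x_p\otimes\xi,\ \,u\otimes y_1\otimes\dots\otimes
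y_q)\quad\text{with}\quad\langle\xi,u\rangle=0 .
\]
\end{remark}

For $(A,x)\in\II_T$, the \emph{Hessian} $H$ is the quadratic term of $A_T$
in affine coordinates centered at $x$.

\begin{prop}\label{gauss}
We have $R_T\neq1$ if and only if $H$ is nondegenerate at some point of
$\II_T$. In this case $R_T$ involves every $A_v$. Moreover, for general
$A\in\nabla_T$ there is exactly one $x$ with $(A,x)\in\II_T$, its Hessian
is nondegenerate, and the gradient of $R_T$ at $A$ is a nonzero multiple of
$(\theta_v)_{v\in T}$.
\end{prop}

\begin{proof}
By proposition \ref{incidence} we may compute the tangent space of $\II_T$
by linearizing its equations. We find that the differential of
$\II_T\to M_T$ has kernel $\ker H$, and that its image is orthogonal to
$(\theta_v)$. Generic smoothness gives the first assertion.

Let $R_T\ne1$. The locus in $\II_T$ where $H$ is degenerate has smaller
dimension than $\nabla_T$. So at every point of $\II_T$ over a general
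$A\in\nabla_T$ the form $H$ is nondegenerate, and the image of the
differential is the tangent hyperplane of $\nabla_T$. This gives the
gradient. Its components $\theta_v$ are all nonzero, and they determine
$x$.
\end{proof}

\begin{lemma}\label{active}
Over any algebraically closed field, let $x$ be singular for $A_T$, and
suppose that the set $S$ of vertices active at $x$ is not empty. Then $S$
is a subtree, and $(A|_S,x^S)\in\II_S$, where $x^S\in X_S$ is given by the
vectors entering $S$ through its legs. In particular $A\in\nabla_S$.
\end{lemma}

\begin{proof}
Let $v$ be active and $w\ne v$. By (\ref{eq:u}) and induction on the
distance, all the vectors entering $w$ are nonzero, except possibly the one
coming from the side of $v$. Hence a vertex between two active vertices is
active, and $S$ is a subtree. The vectors entering its vertices are the
same for $(A,x)$ and for $(A|_S,x^S)$.

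Let $g\in E(v)$ be a leg of $S$. If it is a leg of $T$, then
$\partial_gA_v(u_v)=0$ because $x$ is singular. If $g=\{v,w\}$, then $w$ is
not active, and the only vector entering $w$ which can vanish is
$u_{w,g}=\partial_gA_v(u_v)$. So $x^S$ is singular for $A_S$.
\end{proof}

We now decide when the discriminant of a regular tree is constant.

\begin{lemma}\label{blocks}
Let $H_1,\dots,H_s$ be symmetric square matrices of sizes $\rho_j$ and
coranks $c_j$. A general symmetric matrix with diagonal blocks
$H_1,\dots,H_s$ has corank
$\max\bigl(0,\ \max_j(c_j-\sum_{h\ne j}\rho_h)\bigr)$.
\end{lemma}

\begin{proof}
Let $s=2$ and $c_1\ge c_2$. The vectors of $\ker H_1$ killed by the
off-diagonal block show that the corank is at least $c_1-\rho_2$.
Conversely, diagonalize $H_1$ and $H_2$. Match $\min(c_1,\rho_2)$ null
coordinates of $H_1$ with as many coordinates of $H_2$, including all the
null ones. Put $1$ in the off-diagonal positions of the matched pairs and
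$0$ in the others. Each pair gives an invertible $2\times2$ block, so the
corank is $\max(0,c_1-\rho_2)$. For $s>2$, group the first $s-1$ blocks and
use induction.
\end{proof}

A tight edge is \emph{minimal} if no other tight edge lies below it.

\begin{thm}\label{defect}
Let $T$ be a regular tree with a chosen center. For a leg $i$, let
$\tau(i)$ be the number of minimal edges which do not have $i$ below them.
Then $R_T\neq1$ if and only if
\begin{enumerate}
\item[(a)] every tight edge has at least two legs below it, and
\item[(b)] $2n_i+\tau(i)\le K$ for every leg $i$.
\end{enumerate}
In particular $R_T\neq1$ if no edge is tight.
\end{thm}

\begin{proof}
We first describe the Hessian at a point $(A,x)\in\II_T$. Let $e$ be an
index and $w$ its upper end (its only vertex, if $e$ is a leg). Put
\[
u_e=u_{w,e},\qquad \xi_e=\partial_eA_w(u_w),\qquad
W_e=\xi_e^\perp/\CC u_e .
\]
For a leg $\xi_e=0$ and $\dim W_e=n_e$. For an edge $\xi_e\ne0$ and
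$\dim W_e=n_e-1$. Choose affine coordinates centered at $x$, and let $V_e$
be the space, of dimension $K_e$, of the coordinates of the legs below $e$.
When only these coordinates vary, $\xi_e$ is constant and
$A_T=\langle\xi_e,u_e\rangle$. Since $x$ is singular, the derivative of
$u_e$ takes values in $\xi_e^\perp$ and induces $d_e\colon V_e\to W_e$. Let
$H_e=H|_{V_e}$. For a leg, $d_e$ is bijective and $H_e=0$.

Let $e$ be an edge with lower end $v$, and let $e_1,\dots,e_s$ be the other
indices of $v$. Then $V_e=\bigoplus V_{e_j}$, and expanding (\ref{eq:u}) to
second order gives
\begin{equation}\label{eq:rec}
H_e=\sum_jH_{e_j}+\sum_{h<j}Q_{hj}(d_{e_h},d_{e_j}),\qquad
d_e=\sum_j\phi_j\circ d_{e_j}.
\end{equation}
Here the bilinear form $Q_{hj}$ on $W_{e_h}\times W_{e_j}$ and the linear
map $\phi_j\colon W_{e_j}\to W_e$ are obtained from $A_v$ by leaving two
indices free and inserting the entering vectors in the others. They are
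well defined on the spaces $W$ because $\partial_{e_j}A_v(u_v)=\xi_{e_j}$
and $\partial_eA_v(u_v)=u_e$. If $v$ is the center and $e_1,\dots,e_s$ are
all its indices, the first formula holds with $H$ in place of $H_e$.

Adding to $A_v$ a matrix which is singular at $u_v$ changes no entering
vector, so it keeps $(A,x)$ in $\II_T$. The bilinear terms of such a matrix
at $u_v$ are arbitrary. Hence all the $Q_{hj}$ and $\phi_j$, at all
vertices, can be prescribed independently. By proposition \ref{gauss} it
remains to decide whether (\ref{eq:rec}) gives a nondegenerate $H$ when
they are general.

Suppose that a tight edge $e$ has only one leg below it. Then $H_e=0$ by
multilinearity, and $\ker d_e\ne0$ because $\dim V_e=n_e>\dim W_e$. As
$H-H_e$ depends on $V_e$ only through $d_e$, we have
$\ker d_e\subset\ker H$. So (a) is necessary, and we assume it from now on.

Let $\tau_e$ be the number of minimal edges equal to $e$ or below $e$. For
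a leg $i$ below $e$, let $\tau_e(i)$ count those among them which do not
have $i$ below them. We claim that for every index $e$:
\begin{enumerate}
\item[(1)] $d_e$ has rank $K_e-\tau_e$, and $H_e$ is nondegenerate on
$\ker d_e$;
\item[(2)] $H_e$ has corank
$c_e=\max\bigl(0,\ \max_{i\text{ below }e}(2n_i+\tau_e(i)-K_e)\bigr)$.
\end{enumerate}
This is true for the legs. Assume it for $e_1,\dots,e_s$, and write
$V_{e_j}=\ker d_{e_j}\oplus I_j$, the sum being orthogonal for $H_{e_j}$.
By (\ref{eq:rec}), $H_e$ is the orthogonal sum of a nondegenerate form on
$V'=\bigoplus\ker d_{e_j}$ and of a form on $I=\bigoplus I_j$. The latter
has diagonal blocks of sizes $K_{e_j}-\tau_{e_j}$ and coranks $c_{e_j}$,
and its other blocks are general. For $i$ below $e_j$ we have
\[
2n_i+\tau_{e_j}(i)-K_{e_j}-\sum_{h\ne j}(K_{e_h}-\tau_{e_h})
=2n_i+\tau_e(i)-K_e,
\]
so lemma \ref{blocks} gives (2).

The map $d_e$ is zero on $V'$ and general on $I$, and
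$\dim I=K_e-\sum\tau_{e_j}$. If $e$ is not minimal, then either $K_e<n_e$
or $\sum\tau_{e_j}\ge1$. So $\dim I\le\dim W_e$ and $\ker d_e=V'$, which
gives (1). If $e$ is minimal, then $V'=0$, $\dim I=\dim W_e+1$, and
$\ker d_e$ is a general line of $V_e$. By (a) and (2) we have $c_e<K_e$.
Thus $H_e\ne0$, and $H_e$ is nondegenerate on this line. The claim is
proved.

At the center, the computation which gave (2) shows that $H$ has corank
$\max\bigl(0,\max_i(2n_i+\tau(i)-K)\bigr)$. This is zero exactly when (b)
holds.
\end{proof}

\section{The Binet-Cauchy theorem for hyperdeterminants of arbitrary
format}

Let $S$ be an admissible subtree of a regular tree $T$. For an edge $g$
leaving $S$, let $S_g$ be the subtree of all the vertices beyond $g$. It is
admissible too, so $A_{S_g}$ has balanced format by lemma \ref{sub}. We
define the positive integer
\[
m_S=\prod_{g\text{ leaving }S}\frac{N(A_{S_g})}{n_g+1};
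\]
in particular $m_T=1$.

\begin{thm}\label{binet}
Let $T$ be a tree such that $A_T$ has balanced format. If some edge is
deficient, then $\Det(A_T)=0$ for all $A\in M_T$. Otherwise
\begin{equation}\label{eq:binet}
\Det(A_T)=\pm\prod_{S\text{ admissible}}R_S^{\,m_S}.
\end{equation}
Here $R_S\ne1$ if and only if $S$ satisfies the conditions of theorem
\ref{defect}. In that case $R_S$ is irreducible over $\CC$ and involves
exactly the matrices $A_v$ with $v\in S$.
\end{thm}

The proof needs three lemmas. For a regular tree with a chosen center $r$,
let $\BB_T\subset M_T$ be the closed set of those $A$ for which $r$ fails
to be active at some point of $X_T$. This condition does not involve $A_r$.

\begin{lemma}\label{base}
Over any algebraically closed field $\BB_T\ne M_T$. Each irreducible
hypersurface contained in $\BB_T$ is contained in $\{\Det(A_{T_e})=0\}$ for
some tight edge $e$.
\end{lemma}

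\begin{proof}
For an edge $e$, consider the vector $\partial_eA_{T_e}$ going up through
$e$. It is defined on a product $Y$ of projective spaces with
$\dim Y=K_e$. Let $\BB^e$ be the set of $A$ for which this vector vanishes
somewhere, while those going up through the edges of $T_e$ vanish nowhere.
These constructible sets cover $\BB_T$.

Let $v$ be the lower end of $e$, and fix the $A_w$ with $w\ne v$ so that
the second condition holds. Vanishing at a given point of $Y$ then imposes
$n_e+1$ independent linear conditions on $A_v$. So $\BB^e$ has codimension
at least $n_e+1-K_e$, which is positive, and is at least $2$ if $e$ is
loose. If $e$ is tight, $\Det(A_{T_e})$ vanishes on $\BB^e$ by remark
\ref{rem:boundary}.
\end{proof}

For a smooth closed subvariety $Z$ of a product of projective spaces, not
necessarily connected, we put
\[
\delta(Z)=\int_Zc\bigl(J^1(L|_Z)\bigr),
\]
where $J^1$ is the bundle of first jets and $c$ is the total Chern class.
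If $Z$ is finite, $\delta(Z)$ is the number of its points. We say that a
section of $L$ is \emph{transversal on $Z$} if it does not vanish, together
with its derivatives along $Z$, at any point of $Z$.

\begin{lemma}\label{order}
Let $F$, $G$ be matrices of the same balanced format. Suppose that the set
$Z\subset X$ of singular points of $F$ is smooth, that the Hessian of $F$
is everywhere nondegenerate on the normal bundle $\NN$ of $Z$, and that $G$
is transversal on $Z$. Then $\ord_{t=0}\Det(F+tG)=\delta(Z)$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is not empty. The first jet of $F+tG$ is a section
$\sigma$ of $J^1(L)$ on $X\times\CC$, and the rank of this bundle is
$\dim(X\times\CC)$. By the Morse lemma with parameters, near a point of $Z$
there are analytic coordinates $(w,z)$ with $Z=\{w=0\}$ and $F=\sum w_i^2$.
The ideal of the zero scheme of $\sigma$ is generated by
\[
\textstyle\sum w_i^2+tG,\qquad 2w_i+tG_{w_i},\qquad tG_{z_j}.
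\]
It contains $t\,(G+\frac t4\sum G_{w_i}^2)$ and the $tG_{z_j}$. By
transversality one of the cofactors of $t$ is a unit at the given point of
$Z\times\{0\}$, so the ideal is $(t,w)$. Since $X$ is compact, for $t$ near
$0$ the zero scheme of $\sigma$ is the smooth variety $Z\times\{0\}$, with
normal bundle $\NN\oplus\OO$.

The variety of pairs formed by a matrix and one of its singular points is
the zero scheme of a regular section of $J^1(L)$, which restricts to
$\sigma$ over the line $F+tG$. It maps properly onto $\{\Det=0\}$, and
birationally by proposition \ref{gauss} for a single vertex. Refined
intersection with the line commutes with proper push-forward
\cite[theorem 6.2]{F}. Hence $\ord_{t=0}\Det(F+tG)$ is the degree of the
part of the localized top Chern class of $\sigma$ lying on $Z\times\{0\}$
\cite[proposition 14.1]{F}. By \cite[proposition 6.1]{F} this degree is
$\int_Zc(J^1(L))\,c(\NN)^{-1}$. We conclude by the exact sequence
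\[
0\longrightarrow\NN^\vee\otimes L\longrightarrow J^1(L)|_Z
\longrightarrow J^1(L|_Z)\longrightarrow0,
\]
because the Hessian is an isomorphism $\NN\simeq\NN^\vee\otimes L$.
\end{proof}

\begin{lemma}\label{fibre}
Let $B=\sum_{j=0}^n\xi_jb_j(y)$ be a nondegenerate matrix of balanced
format, regarded as a section on $\PP^n\times Y$. After a general linear
substitution on $b_0,\dots,b_n$, the differentials of $b_1,\dots,b_n$ are
independent along $Z=\{b_1=\dots=b_n=0\}\subset Y$, the section $b_0$ is
transversal on $Z$, and $\delta(Z)=N(B)/(n+1)$.
\end{lemma}

\begin{proof}
At a common zero $y$ of $b_0,\dots,b_n$ all their differentials are
independent, since a relation $\sum\xi_jdb_j=0$ would give a singular point
$(\xi,y)$ of $B$. Outside these zeros the $b_j$ define a morphism to
$\PP^n$, and after a general substitution $(1:0:\dots:0)$ is a regular
value. This proves the first two assertions.

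Now apply lemma \ref{order} to $F=\sum_{j\ge1}\xi_jb_j$ and $G=\xi_0b_0$.
The singular set of $F$ is $\{(1:0:\dots:0)\}\times Z$, and the $\xi_j$,
$b_j$ with $j\ge1$ are normal coordinates, so the hypotheses hold. Finally
$\Det(F+tG)=t^{N(B)/(n+1)}\Det B$ by homogeneity in the slice $b_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{binet}]
Let $e$ be a deficient edge. Cutting $T$ at $e$ we write
$A_T=\langle a(y),b(y')\rangle$. Each of $a$ and $b$ consists of $n_e+1$
sections of an ample line bundle on a projective variety of dimension at
least $n_e+1$. So $a(y)=0$ and $b(y')=0$ for some $y$, $y'$, and $(y,y')$
is singular for $A_T$.

Assume from now on that $T$ is regular. The assertions following
(\ref{eq:binet}) come from lemma \ref{sub}, propositions \ref{incidence}
and \ref{gauss} and theorem \ref{defect}. Note also that if $R_S\ne1$ for a
subtree $S$, admissible or not, then
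\begin{equation}\label{eq:distinct}
\nabla_S\not\subset\nabla_{S'}\quad\text{for every subtree }S'\ne S .
\end{equation}
Indeed $\nabla_{S'}$ is irreducible and different from $M_T$, so an
inclusion would be an equality, and $S$ is determined by the variables
occurring in $R_S$.

\smallskip
\emph{Step 1: $\Det(A_T)$ is nonzero and has coprime coefficients.}
Over any algebraically closed field, remark \ref{rem:modp} and lemma
\ref{active} give
\begin{equation}\label{eq:support}
\{\Det(A_T)=0\}\subset\BB_T\cup\bigcup_{S}\nabla_S,
\end{equation}
the union being over all subtrees. By lemma \ref{base} and proposition
\ref{incidence}, the right hand side is not the whole of $M_T$. So
$\Det(A_T)$ is nonzero modulo every prime.

\smallskip
\emph{Step 2: every component $D$ of $\{\Det(A_T)=0\}$ is $\nabla_S$ for an
admissible $S$.} We use induction on the number of vertices. If
$D\subset\BB_T$, then by lemma \ref{base} and step 1 it is a component of
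$\{\Det(A_{T_e})=0\}$ for a tight edge $e$. Hence $D=\nabla_S$ with $S$
admissible in $T_e$, and by lemma \ref{sub} $S$ is admissible in $T$.

If $D\not\subset\BB_T$, then $D=\nabla_S$ for some $S$ by
(\ref{eq:support}). Let $A\in D$ be general and let $x$ be singular for
$A_T$. The center is active at $x$, so by lemma \ref{active} and
(\ref{eq:distinct}) the set of active vertices is $S$. Thus $S$ contains
the center, and $x^S$ is the unique point $z$ with $(A|_S,z)\in\II_S$.
Suppose that a loose edge $e$ leaves $S$. Then $z_e$ lies in the image of
the map to $\PP(U_e)$ given by $\partial_eA_{T_e}$, and this image has
dimension at most $K_e<n_e$. Let $GL(U_e)$ act on the index $e$ of the
matrix at the lower end of $e$. This action preserves $D$ and $z$, and a
general element moves the image away from $z_e$. This contradicts the
generality of $A$.

\smallskip
\emph{Step 3: if $S$ is admissible and $R_S\ne1$, the exponent of $R_S$ in
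$\Det(A_T)$ is $m_S$.} For a leg $g$ of $S$ put $B_g=A_{S_g}$ if $g$ is an
edge of $T$, and let $B_g$ be the identity matrix of size $n_g+1$
otherwise. Put $b_g=\partial_gB_g$, a vector of sections on the product
$Y_g$ of the other projective spaces of $B_g$. Then $X_T=\prod_gY_g$ and
\[
A_T(y)=A_S\bigl((b_g(y_g))_g\bigr).
\]

Let $A$ be a general point of $\nabla_S\subset M_T$. By
(\ref{eq:distinct}) it lies on no other $\nabla_{S'}$. Also
$A|_S\notin\BB_S$, because $R_S$ involves the matrix at the center of $S$
while the proper closed subset $\BB_S$ does not. By lemma \ref{active} and
proposition \ref{gauss}, $A_S$ has therefore exactly one singular point
$z$, and its Hessian $Q$ at $z$ is nondegenerate. By step 1 for the trees
$S_g$, all the $B_g$ are nondegenerate. By lemma \ref{sub} and remark
\ref{rem:boundary}, $b_g$ has no zeros unless $g$ is the exceptional leg
$g_0$ of that lemma.

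Choose coordinates in which $z_g=(1,0,\dots,0)$, write
$b_g=(\beta_g,b'_g)$ accordingly, and put
\[
Z_g=\{b'_g=0\}\subset Y_g,\qquad Z=\prod_gZ_g .
\]
For an edge $g$ leaving $S$, the action of $GL(U_g)$ on the adjacent matrix
of $S_g$ preserves $\nabla_S$ and $z$ and performs a linear substitution on
$b_g$. So we may assume that the conclusions of lemma \ref{fibre} hold for
every $B_g$; for an identity matrix they are trivial. Then $Z$ is smooth,
the $b'_g$ are normal coordinates along it, and $Z_g$ is finite for
$g\ne g_0$. It follows that
\[
\delta(Z)=\prod_g\delta(Z_g)=m_S .
\]

We show that every singular point $y$ of $A_T$ lies in $Z$. Suppose first
that all $b_g(y_g)\ne0$. Since $A|_S\notin\BB_S$, the center of $S$ is
active at $y$. By lemma \ref{active} the set of active vertices is $S$ and
the $b_g(y_g)$ represent the point $z$. So $y\in Z$. Suppose next that
$b_{g_0}(y_{g_0})=0$, and put
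$\xi=\partial_{g_0}A_S\bigl((b_g(y_g))_g\bigr)$. If $\xi\neq0$, then
$(\xi,y_{g_0})$ is singular for $B_{g_0}$, which is impossible. So $\xi=0$.
As $A_S$ has boundary format with long index $g_0$, remark
\ref{rem:boundary} extends $(b_g(y_g))_{g\ne g_0}$ to a singular point of
$A_S$, which must be $z$. Again $y\in Z$.

Conversely, write $Q=\sum_{g<h}Q_{gh}$ as the sum of its bilinear parts,
for some ordering of the legs of $S$ in which $g_0$, if it exists, comes
first. Since $z$ is singular for $A_S$, multilinearity gives
\[
A_T=\sum_{g<h}Q_{gh}(b'_g,b'_h)\prod_{f\ne g,h}\beta_f
+(\text{terms of degree at least $3$ in the $b'_g$}).
\]
So $Z$ is exactly the singular set of $A_T$. At a point of $Z$ where all
$\beta_g\ne0$, the normal Hessian is obtained from $Q$ by rescaling, and it
is nondegenerate. At the other points only $\beta_{g_0}$ vanishes, and the
normal Hessian is obtained by rescaling from $\sum_{h\neq g_0}Q_{g_0h}$.
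This is a pairing between two spaces of the same dimension
$n_{g_0}=\sum_{h\ne g_0}n_h$. It is perfect, since a vector of the first
space orthogonal to the second would lie in $\ker Q$. So the normal Hessian
is nondegenerate here too.

Finally choose $v\in S$ and a matrix $\dot A$ with
$\langle\dot A,\theta_v\rangle\ne0$, where $\theta_v$ is computed at
$(A|_S,z)$. Replacing $A_v$ by $A_v+t\dot A$ defines a line in $M_T$. On
this line $R_S$ has a simple zero at $t=0$ by proposition \ref{gauss}, and
no other $R_{S'}$ vanishes at $t=0$. The convolution becomes $A_T+tG$ with
\[
G|_Z=\langle\dot A,\theta_v\rangle\prod_g\beta_g ,
\]
which is transversal on $Z$ by lemma \ref{fibre}. By step 2 and lemma
\ref{order}, the exponent of $R_S$ is
$\ord_{t=0}\Det(A_T+tG)=\delta(Z)=m_S$.

\smallskip
Steps 2 and 3 prove (\ref{eq:binet}) up to a constant factor. By step 1 and
Gauss's lemma this factor is $\pm1$.
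\end{proof}

\begin{remark}
Since $m_T=1$, formula (\ref{eq:binet}) expresses $R_T$ recursively as a
quotient of products of the hyperdeterminants $\Det(A_S)$ with $S$
admissible. In particular it gives the degree of $R_T$ in each $A_v$.
\end{remark}

\begin{cor}\label{two}
Let $A$, $B$ have the formats given in the introduction, with $k\le l$, and
let $A\ast B$ have balanced format.
\begin{enumerate}
\item[(i)] If $n<k$, then $\Det(A\ast B)=0$ for all $A$ and $B$.
\item[(ii)] If $n>k$, then $\Det(A\ast B)$ is irreducible over $\CC$.
\item[(iii)] If $n=k$, then (\ref{eq:two}) holds. We have $R=1$ if $p=1$ or
if $A\ast B$ has boundary format. Otherwise $R$ is the irreducible equation
of the dual variety in remark \ref{rem:dual}, and its degree in each of
$A$ and $B$ is $N(A\ast B)-N(A)N(B)/(n+1)$.
\end{enumerate}
\end{cor}

\begin{proof}
The tree has one edge, with $\mu_e=k$, and the vertex of $B$ is a center.
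In (i) the edge is deficient. In (ii) it is loose, and the only admissible
subtree is $T$. In (iii) it is tight, and all three subtrees are
admissible. Condition (a) of theorem \ref{defect} then says $p\ge2$, and
(b) says $2l_j<k+l$ for all $j$. For $p\ge2$ we have $2k_i<k+l$ for all
$i$, so (b) means that $A\ast B$ does not have boundary format.
\end{proof}

Theorem 4.2 of \cite{DO} is the case of (iii) where $2l_j=k+l$ for some
$j$, with the names of $A$ and $B$ exchanged. The corollary also covers two
matrices contracted along several indices at once, because these can be
merged into one index.

\begin{cor}\label{mult}
For a regular tree $T$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Det(A_T)$ is, up to sign, a product of powers of the
$\Det(A_v)$.
\item[(ii)] $A_T$ is nondegenerate if and only if all the $A_v$ are
nondegenerate.
\item[(iii)] All the edges are tight, and either $A_T$ has boundary format
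or at most one of the $A_v$ has more than two indices.
\end{enumerate}
\end{cor}

\begin{proof}
Consider the condition $(*)$ that $R_S=1$ for every admissible $S$ with at
least two vertices. Each of (i) and (ii) forces every irreducible factor of
$\Det(A_T)$ to involve a single $A_v$, and so implies $(*)$. If $(*)$
holds, all the edges are tight: otherwise, cutting the tight edges would
leave an admissible $S$ with at least two vertices and no tight edge. Then
every vertex is admissible, and (\ref{eq:binet}) gives (i) and (ii). It
remains to compare $(*)$ with (iii) when all the edges are tight, so that
all subtrees are admissible.

Assume (iii), and let $S$ have at least two vertices. If $A_T$ has boundary
format, so has $A_S$, its long index being the leg $g$ which leads to the
long index of $A_T$. The vertex of $g$ is a center of $S$, and (b) fails
for $g$. In the other case some vertex $r$ of $S$ is such that all the
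others have two indices. Then $r$ is a center of $S$, and (a) fails. So
$(*)$ holds.

Conversely, suppose that $A_T$ does not have boundary format and that at
least two vertices have more than two indices. The neighbours of a center
with two indices are centers, so there is a center $r$ with at least three
indices. Their weights add up to $K$, so at most one of them has weight
$K/2$. If there is such an index, it is an edge with at least two legs
below it, and we choose below it a vertex $v$ with at least three indices.
If there is none, we choose any such vertex $v\ne r$. Let $S$ be the path
from $r$ to $v$. Its legs have total weight $K$, each of them has weight
less than $K/2$, and $r$ is a center. Its only minimal edge is the one at
$v$, which has at least two legs below it. So $R_S\ne1$ by theorem
\ref{defect}.
\end{proof}

\begin{remark}
Let $A$ and $B$ have formats $2\times2\times(n+1)$ and
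$(n+1)\times2\times2$, so that $k=l=2$ and $N(A\ast B)=24$. For $n=1$ an
example with $A$, $B$ nondegenerate and $A\ast B$ degenerate is given in
\cite[remark 4.6]{DO}; by corollary \ref{two}, $A\ast B$ is degenerate for
every pair. For $n\ge3$ the polynomial $\Det(A\ast B)$ is irreducible. For
$n=2$ both matrices have boundary format, $N(A)=N(B)=6$, and
\[
\Det(A\ast B)=\pm(\Det A)^2(\Det B)^2R(A,B)
\]
with $R$ irreducible of bidegree $(12,12)$.

In this case $R$ is a classical invariant. Let $Q_A$ and $Q_B$ be the
symmetric $3\times3$ matrices of the conics $\det A(\cdot,\cdot,\xi)$ and
$\det B(u,\cdot,\cdot)$. At a point of $\II_T$, let $\xi$ and $u$ be the
vectors entering $A$ and $B$ through the edge. Differentiating the two
determinants we get $Q_A\xi\in\CC u$ and $Q_Bu\in\CC\xi$. So $u$ and $\xi$
are a right and a left eigenvector of $Q_AQ_B$ for the same eigenvalue,
which is multiple because $\langle\xi,u\rangle=0$. The discriminant of the
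characteristic polynomial of $Q_AQ_B$ is nonzero of bidegree $(12,12)$, so
it is a constant multiple of $R$. For smooth conics it vanishes when one of
them is tangent to the dual of the other.
\end{remark}

\begin{remark}
Let $A$, $B$, $C$ have formats $2\times2\times3$, $3\times2\times3$ and
$3\times2\times2$, so that $A\ast B\ast C$ has format
$2\times2\times2\times2\times2$. Both edges are tight. Two general
hyperplanes cut $\PP^1\times\PP^1\times\PP^1$ in an elliptic curve of
degree $6$, for which $\delta=12$. By lemma \ref{fibre} this is the value
of $N(A\ast B)/3$ and of $N(B\ast C)/3$. Theorem \ref{binet} gives
\[
\Det(A\ast B\ast C)=\pm(\Det A)^{12}(\Det B)^4(\Det C)^{12}\,
R_{AB}^2\,R_{BC}^2\,R_{ABC},
\]
and by theorem \ref{defect} none of the six factors is constant. So a
convolution of three matrices can have an irreducible factor which comes
from no convolution of two of them.
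\end{remark}

\end{document}
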